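\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Quantum ergodicity and quantum limits\\
for 3D contact sub-Riemannian Laplacians:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin de Verdi\`ere, Hillairet and Tr\'elat proved that, on a closed contact
sub-Riemannian manifold of dimension three, ergodicity of the Reeb flow implies
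Quantum Ergodicity (QE) for the sub-Riemannian Laplacian. We give a short proof
of their theorem, in its full microlocal form. It uses no normal form, no
Fourier integral operator, no Egorov theorem and no Weyl law.

The argument has two ingredients. The first is a pair of commutator identities
between differential operators, coming from contact vector fields. The second is
a bound for averages of eigenfunctions over short Reeb orbits.
Pseudo-differential operators appear only when the statement involves them, and
only through the calculus of principal symbols.

The same identities give the second theorem of these authors, on the invariance
properties of Quantum Limits (QL).
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

The theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze,CdV} says
that almost all Laplace eigenfunctions of a closed Riemannian manifold
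equidistribute when the geodesic flow is ergodic. This property is known as
\textit{quantum ergodicity} (QE). A hypoelliptic counterpart was discovered by
Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT}: for a sub-Riemannian (sR)
Laplacian on a 3D contact manifold, the relevant dynamics is the Reeb flow. Our
purpose is to prove their results by elementary means. We first recall them.

\medskip

Throughout, $M$ is a closed connected manifold of dimension three, $\mu$ is any
smooth positive density on $M$, $D\subset TM$ is an oriented contact
distribution and $g$ is a metric on $D$. All data are smooth. We write $\alpha$
for the one-form with kernel $D$ such that $d\alpha_{|D}$ is the area form of
$g$. Its Reeb vector field $Z$ is given by $\alpha(Z)=1$ and $\iota_Zd\alpha=0$.
The flow $\cR_t$ of $Z$ preserves $\alpha$, hence also $D$ and the \textit{Popp
probability measure} $\nu$, which is the normalization of
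$|\alpha\wedge d\alpha|$.

Inner products, adjoints and norms without subscript refer to $L^2(M,\mu)$. The
co-metric is $g^\star(q,p)=\|p_{|D_q}\|_g^2$, and $L=-\triangle_{sR}$ is the
self-adjoint operator associated with the form
$u\mapsto\int_M\|du_{|D}\|_g^2\,d\mu$. By H\"ormander's theorem \cite{Ho67}, $L$
has a compact resolvent and smooth eigenfunctions. We fix an arbitrary
orthonormal basis $(\phi_n)_{n\in\N^*}$ of complex-valued functions with
$$
L\phi_n=\lambda_n\phi_n,\qquad 0=\lambda_1\leq\lambda_2\leq\cdots .
$$
Finally, $\Psi^k$ is the space of classical pseudo-differential operators of
order $k$ on $M$.

\begin{mainthm}[\cite{CHT}]\label{thmA}
Suppose that the Reeb flow is ergodic with respect to $\nu$. Then there is a
sequence $(n_j)_{j\in\N^*}$ of density one along which
$|\phi_{n_j}|^2\mu$ converges weakly to $\nu$. Along the same sequence,
\begin{equation}\label{eq:QE}
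\langle A\phi_{n_j},\phi_{n_j}\rangle\longrightarrow
\frac12\int_M\big(a(q,\alpha(q))+a(q,-\alpha(q))\big)\,d\nu(q)
\end{equation}
for every $A\in\Psi^0$ whose principal symbol $a$ satisfies
$a(q,\alpha(q))=a(q,-\alpha(q))$ on $M$. If the $\phi_n$ are real-valued, then
\eqref{eq:QE} holds for all $A\in\Psi^0$.
\end{mainthm}

\paragraph{Notations.}
For a vector field $X$ we set $h_X(q,p)=p(X(q))$, so that $X$ has principal
symbol $ih_X$. The characteristic cone $\Sigma=\{g^\star=0\}$ is the line bundle
spanned by $\alpha$. The co-sphere bundle $S^\star M$ is the disjoint union of
$U^\star M=\{g^\star=1\}$ and of $S\Sigma$. The latter consists of two copies
$S\Sigma^\pm$ of $M$, the directions of $\pm\alpha$, and the Reeb flow acts on
each of them. A probability measure $\beta$ on $S^\star M$ is the
\textit{quantum limit} (QL) of a subsequence $(\phi_{n_j})$ if
$\langle A\phi_{n_j},\phi_{n_j}\rangle\to\int a\,d\beta$ for every $A\in\Psi^0$
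with principal symbol $a$.

\medskip

The second result holds whether or not the Reeb flow is ergodic.

\begin{mainthm}[\cite{CHT}]\label{thmB}
\begin{enumerate}
\item Let $\beta$ be a QL, and let $\beta_0$ and $\beta_\infty$ be its
restrictions to $U^\star M$ and to $S\Sigma$. Then the sR geodesic flow preserves
$\beta_0$, and the Reeb flow preserves $\beta_\infty$.
\item There is a sequence of density one such that $\beta_0=0$ for every QL of a
subsequence of it.
\end{enumerate}
\end{mainthm}

\paragraph{Earlier proofs.}
The proof in \cite{CHT} combines a microlocal Weyl law, obtained from heat kernel
asymptotics and wave propagation, with a Birkhoff normal form of infinite order
along $\Sigma$, quantized by Fourier integral operators. Arnaiz and Rivi\`ere
\cite{AR} refined the invariance of $\beta_\infty$, and extended it to perturbed
operators, on unit tangent bundles of surfaces. Their method is the closest to
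ours. They avoid Fourier integral operators by correcting the test symbols with
polynomials in $h_X/h_Z$ and $h_Y/h_Z$, where $(X,Y)$ is a frame of $D$, and they
then run a semiclassical analysis with cutoffs at several scales. Benedetto
\cite{Be} extended the first assertion of Theorem \ref{thmA} to contact metric
manifolds of any dimension, by means of Landau projectors, an Egorov theorem and
Weyl laws in a calculus with operator-valued symbols.

\paragraph{A shorter path towards QE.}
The main task is to show that $\langle(Zf)\phi_n,\phi_n\rangle$ is small for most
$n$, when $f\in C^\infty(M)$. Let $V$ be the contact vector field with
Hamiltonian $f$. It dilates the area form of $D$ at the rate $Zf$, and this leads
to
$$
[L,V]=(Zf)L+Q,
$$
where $Q$ is a second-order operator in the directions of $D$, whose leading part
is trace-free. Because of this, $ZQ$ is itself a commutator with $L$, up to lower
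order terms. Commutators with $L$ have zero expectation in eigenfunctions, so all
that remains is to divide by $Z$. We perform this division on the eigenfunction
rather than on the operator, and we measure its cost by
\begin{equation}\label{eq:eps}
\varepsilon_n=\inf_{\psi\in C^\infty(M)}
\Big(\|\phi_n-Z\psi\|+\|\psi\|_1+\|(L-\lambda_n)\psi\|\Big)\in[0,1],
\end{equation}
where $\|\psi\|_1^2=\langle(L+1)\psi,\psi\rangle$. The two commutators give
$|\langle(Zf)\phi_n,\phi_n\rangle|\leq C\varepsilon_n$. The same number
$\varepsilon_n$ controls the mass of $\phi_n$ away from $\Sigma$. An explicit
$\psi$, obtained by integrating $\phi_n$ along short Reeb orbits, shows that
$\varepsilon_n$ is small on average.

\begin{remark}
Besides H\"ormander's theorem, we use only textbook facts: the Darboux theorem,
the min-max principle, the mean ergodic theorem, the Koopman--von Neumann lemma
and, for the microlocal statements, the basic pseudo-differential calculus
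\cite[Section 18.1]{Ho3}. No result of \cite{CHT,AR,Be} is assumed.

Several ideas are borrowed. Testing an eigenvalue equation against a vector field
goes back to Rellich \cite{Re}. Contact Hamiltonians are classical
\cite[Section 2.3]{Ge}, and the trace-free part of the deformation of $g$ by a
contact field is familiar from the theory of quasiconformal flows \cite{KR}. The
ladder operators $X\pm iY$ appear in \cite{CHT,AR}, and our two commutators are a
counterpart, with differential operators, of the corrected symbols of \cite{AR}.
The final time average is the usual one of \cite{Sh,Ze,CdV}. The passage from
functions to symbols, by concentration on $\Sigma$ and complex conjugation, is
used in \cite{CHT} for the Weyl measure.
\end{remark}

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} collects the bracket relations and two a priori
estimates. In Section \ref{sec:aver} we average eigenfunctions along the Reeb
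flow, which replaces the Weyl laws. Section \ref{sec:var} contains the commutator
identities and the proof of Theorem \ref{thmA}. Section \ref{sec:B}, which is not
needed for Theorem \ref{thmA}, deals with Theorem \ref{thmB}.

\section{Geometric and spectral preliminaries}\label{sec:prelim}

Constants $C$ may change from line to line. They depend on $(M,D,g,\mu)$, and on
the objects shown as subscripts.

\subsection{Horizontal differential operators}

A \textit{frame} means a local positive orthonormal frame $(X,Y)$ of $D$. Cover
$M$ by the domains of finitely many frames, and multiply these frames by real
cutoff functions whose squares add up to $1$. This produces global sections
$X_1,\dots,X_m$ of $D$ such that
$$
L=\sum_iX_i^\star X_i,\qquad g^\star=\sum_ih_{X_i}^2,\qquad
X=\sum_ig(X,X_i)X_i\quad\text{for any section $X$ of $D$}.
$$
Let $\cD^k$ be the space of finite sums of operators $aX_{i_1}\cdots X_{i_j}$,
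with $0\leq j\leq k$ and $a\in C^\infty(M,\C)$. Membership in $\cD^k$ is a local
property. These spaces are stable under adjoints, and we have
$\cD^j\cD^k\subset\cD^{j+k}$ and $[\cD^0,\cD^k]\subset\cD^{k-1}$. We set
$$
\|u\|_k^2=\sum_{j=0}^k\ \sum_{i_1,\dots,i_j}\|X_{i_1}\cdots X_{i_j}u\|^2,
$$
which agrees with the previous definition for $k=1$. Integrating by parts at most
$k$ times, we get, for smooth $u$ and $v$,
\begin{equation}\label{eq:ibp}
|\langle Pu,v\rangle|\leq C_P\|u\|_j\|v\|_k\qquad\text{if }P\in\cD^{j+k}.
\end{equation}

In a frame, $\alpha([X,Y])=-d\alpha(X,Y)=-1$, so that $[X,Y]=-Z$ modulo $\cD^1$.
Since the Reeb flow preserves $D$, the bracket of $Z$ with a section of $D$ is a
section of $D$. Therefore
\begin{equation}\label{eq:Z}
Z\in\cD^2,\qquad [Z,\cD^k]\subset\cD^k,\qquad Z^\star+Z\in\cD^0 .
\end{equation}
In particular $[L,Z]\in\cD^2$. As $L=-X^2-Y^2$ modulo $\cD^1$, we also find that
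$[L,X]=-2ZY$ and $[L,Y]=2ZX$ modulo $\cD^2$. With $W_\pm=X\pm iY$, this gives
\begin{equation}\label{eq:ladder}
[L,W_\pm]=\pm2iZW_\pm\mod\cD^2,\qquad\qquad [L,X_i]\in\cD^1Z+\cD^2 .
\end{equation}

\subsection{Two a priori estimates}

For $\lambda\geq1$, let $\cE_\lambda\subset C^\infty(M)$ be the
finite-dimensional space spanned by the $\phi_n$ with $\lambda_n\leq\lambda$. The
next two lemmas are weak forms of known results: the maximal estimates of
\cite{RS} and the Weyl asymptotics of \cite{Met,MS}. Both have short direct
proofs.

\begin{lemma}\label{lem:bernstein}
For $u\in\cE_\lambda$, we have $\|u\|_1\leq C\lambda^{1/2}\|u\|$ and
$\|u\|_2\leq C\lambda\|u\|$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$. The function $u'=(L+1)u$ belongs to $\cE_\lambda$ and
$\|u'\|\leq2\lambda$, which gives the first bound. For any vector field $P$,
\begin{equation}\label{eq:energy}
\|Pu\|_1^2=\langle Pu',Pu\rangle+\langle[L,P]u,Pu\rangle .
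\end{equation}
Let $\kappa<\infty$ be the norm of $Z:\cE_\lambda\to L^2(M,\mu)$. We take $P=Z$.
Since $[L,Z]\in\cD^2$, \eqref{eq:ibp} gives
$\|Zu\|_1^2\leq2\lambda\kappa^2+C\lambda^{1/2}\|Zu\|_1$, and so
$\|Zu\|_1\leq C\lambda^{1/2}(\kappa+1)$. Since $Z\in\cD^2$, \eqref{eq:ibp} also
gives
$$
\|Zu\|^2=\langle Zu,Zu\rangle\leq C\|u\|_1\|Zu\|_1\leq C\lambda(\kappa+1).
$$
Taking the supremum over $u$, we get $\kappa^2\leq C\lambda(\kappa+1)$. Hence
$\kappa\leq C\lambda$ and $\|Zu\|_1\leq C\lambda^{3/2}$.

We now take $P=X_i$ in \eqref{eq:energy}. By \eqref{eq:ladder} and
\eqref{eq:ibp},
$$
\|X_iu\|_1^2\leq C\lambda^2+C\|Zu\|_1\|X_iu\|+C\|u\|_1\|X_iu\|_1
\leq C\lambda^2+C\lambda^{1/2}\|X_iu\|_1 .
$$
Thus $\|X_iu\|_1\leq C\lambda$ for every $i$, which is the second bound.
\end{proof}

\begin{lemma}\label{lem:count}
There is $C_0\geq1$ such that $\lambda_N\leq C_0\sqrt N$ for every $N\in\N^*$.
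\end{lemma}

\begin{proof}
By the Darboux theorem, there is a chart in which $D$ is spanned by $\partial_x$
and $\partial_y-x\partial_z$. After a dilation $(x,y,z)\mapsto(rx,ry,r^2z)$, its
range contains $[-1,1]^3$. Fix a nonzero $w\in C_c^\infty((0,1)^3)$. For
$k\in\N^*$, consider the $k^4$ affine maps
$$
F(x,y,z)=(kx-a,\ ky-b,\ k^2z+aky-c),
$$
where $a,b,c$ are integers with $0\leq a,b<k$ and $0\leq c<k^2$. The functions
$w\circ F$ have pairwise disjoint supports, contained in $[-1,1]^3$. If $P$ is
$\partial_x$ or $\partial_y-x\partial_z$, then $P(w\circ F)=k\,(Pw)\circ F$.
Hence $\langle Lu,u\rangle\leq Ck^2\|u\|^2$ for each $u=w\circ F$, and then for
every $u$ in their span. The min-max principle gives $\lambda_{k^4}\leq Ck^2$,
and we take $k=\lceil N^{1/4}\rceil$.
\end{proof}

Together, the two lemmas show that
\begin{equation}\label{eq:size}
\|\phi_n\|_1\leq CN^{1/4},\qquad\|\phi_n\|_2\leq CN^{1/2}
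\qquad\text{for }n\leq N.
\end{equation}

\section{Averaging along short Reeb orbits}\label{sec:aver}

Let $U_tu=u\circ\cR_t$. For $\tau>0$, we define
$$
S_\tau=\frac1\tau\int_0^\tau U_t\,dt,\qquad
K_\tau=-\int_0^\tau\Big(1-\frac t\tau\Big)U_t\,dt .
$$
Since $\frac{d}{dt}U_t=ZU_t=U_tZ$, an integration by parts in $t$ gives, on
$C^\infty(M)$,
\begin{equation}\label{eq:homotopy}
\mathrm{id}-S_\tau=ZK_\tau=K_\tau Z .
\end{equation}
The push-forward of $X_i$ by $\cR_t$ is a section of $D$ depending smoothly on
$t$, and therefore
\begin{equation}\label{eq:flow}
\|U_tu\|_k\leq C\|u\|_k\qquad\text{for }|t|\leq1,\ k\leq2.
\end{equation}

\subsection{A pointwise bound}

\begin{lemma}\label{lem:trace}
For all $q\in M$, $N\in\N^*$ and $\tau\in(0,1]$,
$$
\frac1N\sum_{n\leq N}|S_\tau\phi_n(q)|^2\leq\frac{C}{\tau\sqrt N}.
$$
\end{lemma}

\begin{proof}
Let $\lambda=C_0\sqrt N$ and $u\in\cE_\lambda$. We first prove the restriction
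estimate
\begin{equation}\label{eq:restriction}
\int_0^1|u(\cR_tq)|^2\,dt\leq C\lambda\|u\|^2 .
\end{equation}
For a frame $(X,Y)$ near $q$, let
$\Phi(x,y,t)=\exp(xX)\circ\exp(yY)\circ\cR_t(q)$. The vectors $X,Y,Z$ are
independent. By the inverse function theorem and compactness, there is $r>0$,
independent of $q$, with the following property: for a frame chosen from a fixed
finite family, $\Phi$ maps $[0,r]^3$ injectively into a fixed compact subset of
the domain of that frame, with a Jacobian bounded below uniformly in $q$.

Since $\lambda\geq1$, every $w\in C^1([0,r])$ satisfies
$$
|w(0)|^2\leq\int_0^r\Big(\frac{|w|^2}r+2|w||w'|\Big)
\leq C\int_0^r\big(\lambda^{1/2}|w|^2+\lambda^{-1/2}|w'|^2\big).
$$
We apply this to $y\mapsto u(\Phi(0,y,t))$, and then to $x\mapsto u(\Phi(x,y,t))$
and to $x\mapsto(Yu)(\Phi(x,y,t))$. The result is
$$
|u(\cR_tq)|^2\leq C\int_{[0,r]^2}
\Big(\lambda|u|^2+|Xu|^2+|Yu|^2+\frac{|XYu|^2}{\lambda}\Big)(\Phi(x,y,t))\,dx\,dy .
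$$
Integrating in $t$, changing variables and using Lemma \ref{lem:bernstein}, we
get
$$
\int_0^r|u(\cR_tq)|^2\,dt\leq
C\big(\lambda\|u\|^2+\|u\|_1^2+\lambda^{-1}\|u\|_2^2\big)\leq C\lambda\|u\|^2 .
$$
As $q$ is arbitrary, \eqref{eq:restriction} follows by covering $[0,1]$ with
intervals of length $r$.

By \eqref{eq:restriction} and the Cauchy--Schwarz inequality, the linear form
$u\mapsto S_\tau u(q)$ on $\cE_\lambda$ has squared norm at most $C\lambda/\tau$.
By Lemma \ref{lem:count}, $\phi_1,\dots,\phi_N$ belong to $\cE_\lambda$. Bessel's
inequality then gives $\sum_{n\leq N}|S_\tau\phi_n(q)|^2\leq C\lambda/\tau$.
\end{proof}

\subsection{A substitute for the local and microlocal Weyl laws}

We use Lemma \ref{lem:trace} twice. If $\tau$ is much smaller than $N^{-1/2}$,
then $S_\tau\phi_n$ is close to $\phi_n$. If $\tau$ is much larger than
$N^{-1/2}$, then $S_\tau\phi_n$ is small for most $n\leq N$.

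\begin{proposition}\label{prop:weyl}
Let $N\in\N^*$. For all $f\in C^0(M)$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:ac}
\frac1N\sum_{n\leq N}\int_M|f|\,|\phi_n|^2\,d\mu
\leq\frac C\delta\|f\|_{L^1(\nu)}+C\delta^2\|f\|_\infty .
\end{equation}
Moreover, the numbers $\varepsilon_n$ defined by \eqref{eq:eps} satisfy
\begin{equation}\label{eq:meaneps}
\frac1N\sum_{n\leq N}\varepsilon_n^2\leq CN^{-1/6}.
\end{equation}
\end{proposition}

\begin{proof}
Let $n\leq N$. We first take $\tau=\delta N^{-1/2}$. By \eqref{eq:homotopy},
$|\phi_n|^2\leq2|S_\tau\phi_n|^2+2|K_\tau Z\phi_n|^2$. By \eqref{eq:flow} and
\eqref{eq:size}, $\|K_\tau Z\phi_n\|\leq C\tau\|\phi_n\|_2\leq C\delta$. Since
$\mu\leq C\nu$, Lemma \ref{lem:trace} gives \eqref{eq:ac}.

We next take $\tau=N^{-1/3}$, and $\psi=K_\tau\phi_n$ in \eqref{eq:eps}. Then
$\phi_n-Z\psi=S_\tau\phi_n$ and $\|\psi\|_1\leq C\tau N^{1/4}$. For
$0\leq t\leq1$, we have
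$$
(L-\lambda_n)U_t\phi_n=[L,U_t]\phi_n=\int_0^tU_{t-s}[L,Z]U_s\phi_n\,ds .
$$
Since $[L,Z]\in\cD^2$, this function has norm at most $Ct\|\phi_n\|_2$. Hence
$\|(L-\lambda_n)\psi\|\leq C\tau^2N^{1/2}$. Altogether,
$\varepsilon_n\leq\|S_\tau\phi_n\|+CN^{-1/12}$. Integrating Lemma \ref{lem:trace}
over $M$ gives $\frac1N\sum_{n\leq N}\|S_\tau\phi_n\|^2\leq CN^{-1/6}$, and
\eqref{eq:meaneps} follows.
\end{proof}

The next lemma turns \eqref{eq:meaneps} into concentration on $\Sigma$.

\begin{lemma}\label{lem:conc}
If the principal symbol $a$ of $A\in\Psi^0$ vanishes on $\Sigma$, then
$\|A\phi_n\|\leq C_A\varepsilon_n$ for every $n$.
\end{lemma}

\begin{proof}
In the fiber coordinates $(h_X,h_Y,h_Z)$, we have $\Sigma=\{h_X=h_Y=0\}$. Using
Taylor's formula near $\Sigma$, division by $g^\star$ away from $\Sigma$, and a
partition of unity on $S^\star M$, we write $ah_Z=\sum_ib_ih_{X_i}$, with $b_i$
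smooth and homogeneous of degree $0$. Hence $AZ=B_0+\sum_iB_iX_i$ with
$B_0,\dots,B_m\in\Psi^0$. Operators of order $0$ are bounded on $L^2$, so that,
for every smooth $\psi$,
\[
\|A\phi_n\|\leq\|A(\phi_n-Z\psi)\|+\|AZ\psi\|
\leq C_A\big(\|\phi_n-Z\psi\|+\|\psi\|_1\big).\qedhere
\]
\end{proof}

\section{Variance estimate and proof of Theorem \ref{thmA}}\label{sec:var}

We need the variance only for multiplication operators. For $f\in C^0(M)$, let
$$
\Var(f)=\limsup_{N\to+\infty}\frac1N\sum_{n\leq N}|\langle f\phi_n,\phi_n\rangle|^2 .
$$

\begin{proposition}\label{prop:var}
If the Reeb flow is ergodic, then $\Var(f)=0$ for every $f\in C^\infty(M)$ with
$\int_Mf\,d\nu=0$.
\end{proposition}

Before proving this, we explain why it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose smooth functions $f_k$, $k\in\N^*$, forming a dense subset of $C^0(M)$,
and set
$$
\eta_n=\varepsilon_n^2+\sum_{k\geq1}2^{-k}
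\min\Big(1,\Big|\langle f_k\phi_n,\phi_n\rangle-\int_Mf_k\,d\nu\Big|^2\Big).
$$
By \eqref{eq:meaneps} and Proposition \ref{prop:var}, the Ces\`aro means of
$(\eta_n)$ tend to $0$. The Koopman--von Neumann lemma
\cite[Section 2.6]{Pe} says that a bounded nonnegative sequence with this
property tends to $0$ along some sequence $(n_j)$ of density one. Thus
$\varepsilon_{n_j}\to0$, and the probability measures $|\phi_{n_j}|^2\mu$
converge weakly to $\nu$.

Let $A\in\Psi^0$ be such that $a(q,\alpha(q))=a(q,-\alpha(q))$, and call this
common value $f(q)$. The principal symbol of $A-f$ vanishes on $\Sigma$, so
$\|(A-f)\phi_{n_j}\|\to0$ by Lemma \ref{lem:conc}. Hence
$\langle A\phi_{n_j},\phi_{n_j}\rangle\to\int_Mf\,d\nu$, which is \eqref{eq:QE}.

Finally, let the $\phi_n$ be real-valued and let $A\in\Psi^0$ be arbitrary. The
transpose ${}^t\!A$ of $A$ with respect to $\mu$ has principal symbol $a(q,-p)$,
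and $\langle{}^t\!A\phi_n,\phi_n\rangle=\langle A\phi_n,\phi_n\rangle$. The
previous case, applied to $\frac12(A+{}^t\!A)$, gives \eqref{eq:QE}.
\end{proof}

\subsection{Two commutators}

\begin{lemma}\label{lem:comm}
For every $f\in C^\infty(M)$, there are a vector field $V$ and operators
$Q,B\in\cD^2$ such that
$$
[L,V]=(Zf)L+Q,\qquad\qquad[L,B]=ZQ\mod\cD^3 .
$$
\end{lemma}

\begin{proof}
The statement is linear in $f$, so we may assume that $f$ is real and supported
in the domain of a frame $(X,Y)$. Let
$$
V=fZ-(Yf)X+(Xf)Y .
$$
Evaluating $\mathcal L_V\alpha=df+\iota_Vd\alpha$ on $X$, $Y$ and $Z$, we find
$\mathcal L_V\alpha=(Zf)\alpha$. Hence the flow of $V$ preserves $D$, and
$$
[V,X]=c_{11}X+c_{12}Y,\qquad[V,Y]=c_{21}X+c_{22}Y,
$$
with functions $c_{jk}$ supported in $\mathrm{supp}f$. On $D$ we have
$\mathcal L_Vd\alpha=(Zf)\,d\alpha$. Differentiating $d\alpha(X,Y)=1$ along $V$
therefore gives
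$$
Zf+c_{11}+c_{22}=0 .
$$
Since $[V,\cD^1]\subset\cD^1$, we have, modulo $\cD^1$,
\begin{align*}
[L,V]&=[V,X^2+Y^2]=2c_{11}X^2+2c_{22}Y^2+(c_{12}+c_{21})(XY+YX)\\
&=(Zf)L+(c_{11}-c_{22})(X^2-Y^2)+(c_{12}+c_{21})(XY+YX).
\end{align*}
Now $W_\pm^2=X^2-Y^2\pm i(XY+YX)$. So the operator $Q=[L,V]-(Zf)L$ satisfies
$$
Q=b_+W_+^2+b_-W_-^2\mod\cD^1,\qquad 2b_\pm=c_{11}-c_{22}\mp i(c_{12}+c_{21}).
$$
By \eqref{eq:ladder} and \eqref{eq:Z}, we have, modulo $\cD^3$,
$$
[L,b_\pm W_\pm^2]=b_\pm[L,W_\pm]W_\pm+b_\pm W_\pm[L,W_\pm]
=\pm4i\,Z\circ b_\pm W_\pm^2 .
$$
As $Z\cD^1\subset\cD^3$, the operator $B=\frac1{4i}(b_+W_+^2-b_-W_-^2)$ has the
required property.
\end{proof}

\subsection{The main lemma}

For Theorem \ref{thmA}, we only need the case $v=\phi_n$ of the following
inequality, in which the term containing $V$ vanishes.

\begin{lemma}\label{lem:main}
Let $f$ and $V$ be as in Lemma \ref{lem:comm}. If $\lambda_n\geq1$, then, for all
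$v,\psi\in C^\infty(M)$,
\begin{multline}\label{eq:main}
\Big|\langle(Zf)\phi_n,v\rangle
-\frac1{\lambda_n}\langle V\phi_n,(L-\lambda_n)v\rangle\Big|\\
\leq C_f\Big(\|v-Z\psi\|+\|\psi\|_1+\|(L-\lambda_n)\psi\|\Big).
\end{multline}
In particular, $|\langle(Zf)\phi_n,\phi_n\rangle|\leq C_f\,\varepsilon_n$.
\end{lemma}

\begin{proof}
For any differential operator $P$ and any smooth $w$, we have
$\langle[L,P]\phi_n,w\rangle=\langle P\phi_n,(L-\lambda_n)w\rangle$. By the first
identity of Lemma \ref{lem:comm}, the left-hand side of \eqref{eq:main} is thus
equal to $|\langle Q\phi_n,v\rangle|/\lambda_n$. By the second identity and
\eqref{eq:Z}, $Z^\star Q=R-[L,B]$ with $R\in\cD^3$. Therefore
$$
\langle Q\phi_n,v\rangle=\langle Q\phi_n,v-Z\psi\rangle
+\langle R\phi_n,\psi\rangle-\langle B\phi_n,(L-\lambda_n)\psi\rangle .
$$
We estimate each of the three terms by \eqref{eq:ibp} with $j=2$, and we use the
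bound $\|\phi_n\|_2\leq C\lambda_n$ of Lemma \ref{lem:bernstein}.
\end{proof}

Combining this with \eqref{eq:meaneps}, we get an estimate which does not require
ergodicity, and which comes with a rate.

\begin{corollary}\label{cor:cob}
For every $f\in C^\infty(M)$, we have
$\frac1N\sum_{n\leq N}|\langle(Zf)\phi_n,\phi_n\rangle|^2\leq C_fN^{-1/6}$. In
particular, $\Var(Zf)=0$.
\end{corollary}

\subsection{Proof of Proposition \ref{prop:var}}

We may assume that $\|f\|_\infty\leq1$. For $T>0$, \eqref{eq:homotopy} gives
$f=S_Tf+Z(K_Tf)$, where $K_Tf$ is smooth and $\|S_Tf\|_\infty\leq1$. By Corollary
\ref{cor:cob} and then by \eqref{eq:ac},
$$
\Var(f)\leq2\,\Var(S_Tf)\leq\frac C\delta\|S_Tf\|_{L^1(\nu)}+C\delta^2
$$
for every $\delta\in(0,1]$, with $C$ independent of $T$ and $\delta$. Since the
flow is ergodic and $\int_Mf\,d\nu=0$, the mean ergodic theorem says that
$S_Tf\to0$ in $L^2(\nu)$ as $T\to+\infty$. Hence $\Var(f)\leq C\delta^2$, and we
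let $\delta$ tend to $0$. This completes the proof of Proposition \ref{prop:var},
and of Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Let $\beta$ be the QL of a subsequence $(\phi_{n_j})$. Applying the definition to
$A^\star A$, we see that
\begin{equation}\label{eq:norm}
\|A\phi_{n_j}\|\longrightarrow\|a\|_{L^2(\beta)}
\end{equation}
for every $A\in\Psi^0$ with principal symbol $a$.

We begin with the second assertion. By \eqref{eq:meaneps} and the Koopman--von
Neumann lemma, $\varepsilon_n\to0$ along a sequence of density one. If $(n_j)$ is
extracted from it, then Lemma \ref{lem:conc} and \eqref{eq:norm} give
$\|a\|_{L^2(\beta)}=0$ whenever $a$ vanishes on $\Sigma$. Hence $\beta_0=0$.

For the first assertion, $(n_j)$ is arbitrary. Since $[L,Z]\in\cD^2$, the Poisson
bracket $\{g^\star,h_Z\}$ is a quadratic form in the $h_{X_i}$, so that
\begin{equation}\label{eq:poisson}
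|\{g^\star,h_Z\}|\leq Cg^\star .
\end{equation}

\paragraph{Invariance of $\beta_0$.}
This is the classical argument. The sR geodesic flow is the Hamiltonian flow of
$g^\star$ on $U^\star M$, which is complete by \eqref{eq:poisson}. Extend
$a\in C_c^\infty(U^\star M)$ to a homogeneous symbol of degree $-1$, vanishing
near $\Sigma$, and let $A\in\Psi^{-1}$ have this principal symbol. Then
$[L,A]\in\Psi^0$, and $\langle[L,A]\phi_n,\phi_n\rangle=0$ for all $n$. In the
limit, $\int\{g^\star,a\}\,d\beta_0=0$. As $a$ is arbitrary, $\beta_0$ is
invariant.

\paragraph{Invariance of $\beta_\infty$.}
It suffices to show that $\int_{S\Sigma^\pm}Zf\,d\beta=0$ for every
$f\in C^\infty(M)$. We treat $S\Sigma^+$; for $S\Sigma^-$, replace the condition
$h_Z>0$ below by $h_Z<0$.

Fix a real function $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. For
$\delta\in(0,1]$, define on $\{h_Z>0\}$
$$
s=\frac{g^\star}{\delta^2h_Z^2},\qquad\pi_\delta=\chi(s),\qquad
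\theta_\delta=|\chi'(s)|,
$$
and extend $\pi_\delta$ and $\theta_\delta$ by zero to
$T^\star M\setminus\{0\}$. They are homogeneous of degree $0$, and $\pi_\delta$
is smooth. On its support we have $g^\star\leq\delta^2h_Z^2$ and, by
\eqref{eq:poisson},
\begin{equation}\label{eq:cutoff}
|\{g^\star,\pi_\delta\}|=2s\,\theta_\delta\frac{|\{g^\star,h_Z\}|}{|h_Z|}
\leq C\theta_\delta\frac{g^\star}{|h_Z|}.
\end{equation}
Choose $\Pi\in\Psi^0$ with principal symbol $\pi_\delta$, microlocally equal to
the identity near $S\Sigma^+$ and to zero near $S\Sigma^-$. Choose
$E\in\Psi^{-1}$ with principal symbol $\pi_\delta/(ih_Z)$. We apply
\eqref{eq:main} with $n=n_j$, $v=\Pi\phi_n$ and $\psi=E\phi_n$, and we let
$j\to+\infty$ with $\delta$ fixed. The constants below do not depend on $\delta$.

Consider the right-hand side, where $(L-\lambda_n)\psi=[L,E]\phi_n$. The
operators $\Pi-ZE$ and $E$ have order $-1$. The operators $X_iE$ and $[L,E]$ have
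order $0$, and their principal symbols are bounded by $C\delta$ and $C\delta^2$,
in view of \eqref{eq:poisson} and \eqref{eq:cutoff}. By \eqref{eq:norm}, the
limit of the right-hand side of \eqref{eq:main} is at most $C_f\delta$.

On the left-hand side, the first term tends to $\int(Zf)\pi_\delta\,d\beta$. The
second one is $\lambda_n^{-1}\langle[L,\Pi]^\star V\phi_n,\phi_n\rangle$. The
operator $[L,\Pi]^\star V\in\Psi^2$ is smoothing near $\Sigma$, and $L$ is
elliptic away from $\Sigma$. Hence $[L,\Pi]^\star V=GL$ modulo a smoothing
operator, for some $G\in\Psi^0$ whose principal symbol has modulus
$|h_V\{g^\star,\pi_\delta\}|/g^\star$. Since $|h_V|\leq C_f|h_Z|$ on the support
of $\pi_\delta$, this modulus is at most $C_f\theta_\delta$ by \eqref{eq:cutoff}.
The second term equals $\langle G\phi_n,\phi_n\rangle+\mathrm o(1)$, and we
obtain
$$
\Big|\int_{S^\star M}(Zf)\,\pi_\delta\,d\beta\Big|
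\leq C_f\,\delta+C_f\int_{S^\star M}\theta_\delta\,d\beta .
$$
As $\delta\to0$, the uniformly bounded functions $\pi_\delta$ and $\theta_\delta$
converge at every point of $S^\star M$, to the indicator function of $S\Sigma^+$
and to $0$ respectively. Dominated convergence gives
$\int_{S\Sigma^+}Zf\,d\beta=0$. \qed

\begin{thebibliography}{99}

\bibitem{AR} V. Arnaiz, G. Rivi\`ere,
\textit{Quantum limits of perturbed sub-Riemannian contact Laplacians in
dimension 3}, J. \'Ec. polytech. Math. \textbf{11} (2024), 909--956.

\bibitem{Be} L. Benedetto,
\textit{Quantum ergodicity for contact metric structures},
arXiv:2507.18216 (2025).

\bibitem{CdV} Y. Colin de Verdi\`ere,
\textit{Ergodicit\'e et fonctions propres du laplacien},
Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat,
\textit{Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity
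and quantum limits in the 3-dimensional contact case},
Duke Math. J. \textbf{167} (2018), 109--174; arXiv:1504.07112.

\bibitem{Ge} H. Geiges,
\textit{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Ho67} L. H\"ormander,
\textit{Hypoelliptic second order differential equations},
Acta Math. \textbf{119} (1967), 147--171.

\bibitem{Ho3} L. H\"ormander,
\textit{The analysis of linear partial differential operators III},
Springer, 1985.

\bibitem{KR} A. Kor\'anyi, H. M. Reimann,
\textit{Foundations for the theory of quasiconformal mappings on the Heisenberg
group}, Adv. Math. \textbf{111} (1995), 1--87.

\bibitem{MS} A. Menikoff, J. Sj\"ostrand,
\textit{On the eigenvalues of a class of hypoelliptic operators},
Math. Ann. \textbf{235} (1978), 55--85.

\bibitem{Met} G. M\'etivier,
\textit{Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non
elliptiques}, Comm. Partial Differential Equations \textbf{1} (1976), 467--519.

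\bibitem{Pe} K. Petersen,
\textit{Ergodic theory}, Cambridge University Press, 1983.

\bibitem{Re} F. Rellich,
\textit{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{RS} L. P. Rothschild, E. M. Stein,
\textit{Hypoelliptic differential operators and nilpotent groups},
Acta Math. \textbf{137} (1976), 247--320.

\bibitem{Sh} A. I. Shnirelman,
\textit{Ergodic properties of eigenfunctions},
Uspekhi Mat. Nauk \textbf{29} (1974), no. 6, 181--182.

\bibitem{Ze} S. Zelditch,
\textit{Uniform distribution of eigenfunctions on compact hyperbolic surfaces},
Duke Math. J. \textbf{55} (1987), 919--941.

\end{thebibliography}

\end{document}
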